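\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\cC{\mathcal C}
\def\cN{\mathcal N}
\def\e{\varepsilon}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\flag}{flag}

\begin{document}

\title{The convex hull of the lattice points in a polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The faces of the convex hull of the $N$ lattice points in a polytope in $\R^n$ are counted. When the dimension and the number of inequalities are fixed, the number of faces of every dimension, and even the number of flags, is shown to be $O((\ln N)^{n-1})$. This order is best possible. It was known for vertices, whereas the known exponent for facets was $(n-1)\lfloor n/2\rfloor$. For $d$-dimensional projections the exponent is reduced to $d-1+\e$.
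\end{abstract}

\section{Introduction and statement of results}

Let $P$ be a polytope in $\R^n$, $n\ge2$, given by $m$ linear inequalities and containing $N\ge 2$ points of $\Z^n$. The convex hull $P_I=[P\cap\Z^n]$ of these points is the \emph{integer hull} of $P$. Its vertices solve the integer programs over $P$, and its facets are the inequalities which turn these programs into linear ones. We ask how large the number $f_\ell(P_I)$ of $\ell$-dimensional faces can be when $n$ is fixed. Traditionally the answer is expressed through a bound $2^\varphi$, $\varphi\ge1$, for the integer coefficients of the inequalities. Then $\ln N=O(\varphi)$.

For the \emph{vertices} the problem is well understood. Rubin \cite{Ru} observed that their number is unbounded already for triangles. Shevchenko \cite{Sh} and Hayes and Larman \cite{HL} found upper bounds polynomial in $\varphi$, and Cook, Hartmann, Kannan and McDiarmid \cite{CHKM} obtained the exponent $n-1$. With the improved dependence on $m$ described in the survey \cite{Zo}, the result is
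\begin{equation}\label{eq:vertices}
f_0(P_I)\le c_n\, m^{\lfloor n/2\rfloor}\varphi^{n-1}.
\end{equation}
B\'ar\'any, Howe and Lov\'asz \cite{BHL} proved in 1992 that the order $\varphi^{n-1}$ is attained.

The question whether the same order holds for the \emph{faces of every dimension} goes back to their paper. For $n\le3$ it is answered by Euler's relation. For $n\ge4$ the best general estimate we know of results from inserting \eqref{eq:vertices} into McMullen's upper bound theorem \cite{McM},
\begin{equation}\label{eq:old}
f_{n-1}(P_I)\le c_n\, m^{\lfloor n/2\rfloor^2}\varphi^{(n-1)\lfloor n/2\rfloor}.
\end{equation}
The proof of \eqref{eq:vertices} reflects one lattice point in another to show that two vertices cannot have nearly the same slacks. This argument does not control which vertices lie on a common face.

Random polytopes suggest what the answer should be. For the convex hull $P_N$ of $N$ uniform random points in $P$, B\'ar\'any and Buchta \cite{BB} and Reitzner \cite{Re} proved
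$$
\E f_\ell(P_N)=c_{n,\ell}\flag(P)(\ln N)^{n-1}(1+o(1))
$$
for all $\ell$, where $\flag(P)$ is the number of maximal chains of faces. When a large ball takes the place of $P$, B\'ar\'any and Larman \cite{BL} showed that lattice points and random points give the same order for all face numbers. Our main result is that in a polytope the lattice points never exceed the random order.

\begin{theorem}\label{th:faces}
Let $P\subset\R^n$, $n\ge2$, be a polytope given by $m$ real linear inequalities and containing $N\ge2$ lattice points. Then for all $\ell$
$$
f_\ell(P_I)\le c_n\, m^{\lfloor n/2\rfloor^2}(\ln N)^{n-1}.
$$
Moreover, $\flag(P_I)\le c_{n,m}(\ln N)^{n-1}$.
\end{theorem}

Already for $n=4$ the exponent $6$ in \eqref{eq:old} drops to $3$. The power of $m$ is the same as in \eqref{eq:old}, and we do not claim that it is optimal. The theorem extends to unbounded polyhedra.

\begin{corollary}\label{co:polyhedra}
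Let $P=\{x\in\R^n\colon Ax\le b\}$ with an integer $m\times n$ matrix $A$ and an integer vector $b$. If all entries of $A$ and $b$ are at most $2^\varphi$ in absolute value, then
$$
f_\ell(P_I)\le c_n\, m^{\lfloor n/2\rfloor^2}\varphi^{n-1}.
$$
If all subdeterminants of $A$ are at most $\Delta\ge2$ in absolute value, then for every $b$
$$
f_\ell(P_I)\le c_n\, m^{\lfloor n/2\rfloor^2+\lfloor n/2\rfloor}(\ln\Delta)^{n-1}.
$$
\end{corollary}

For example, an integer knapsack polytope with $n$ items and capacity $D$ has $O((\ln D)^{n-1})$ facets. The same is true of the Klein polyhedron $[\Gamma\cap\R^n_+\setminus\{0\}]$ of a sublattice $\Gamma\subset\Z^n$ of index $D$.

For projections the dimension $n$ disappears from the exponent.

\begin{theorem}\label{th:proj}
Let $P$ be as in Theorem \ref{th:faces}, let $\pi\colon\R^n\to\R^d$ be linear, $1\le d\le n$, and let $\e>0$. Then for all $\ell$
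$$
f_\ell(\pi(P_I))\le c_{n,m,\e}(\ln N)^{d-1+\e}.
$$
\end{theorem}

Thus the optimal value of an integer program with objective $u+tw$ has $O(\varphi^{1+\e})$ breakpoints as a function of $t$, where \eqref{eq:vertices} gives $O(\varphi^{n-1})$. We do not know whether the $\e$ can be removed.

The proof follows an idea of Reitzner, Sch\"utt and Werner \cite{RSW}, who treated random points on the boundary of a simple polytope; for interior points see Affentranger and Wieacker \cite{AW}. They count a facet by the cap which it cuts off, and describe the cap by the lengths $t_1,\dots,t_n$ of its edges. Emptiness of the cap constrains certain monomials in the $t_i$, and the number of facets is governed by the logarithmic volume of the remaining parameters. They find that confining the points to the facets of $P$ costs one power of $\ln N$.

Both features have deterministic counterparts. The constraint on $t_1\cdots t_n$ now comes from Minkowski's theorem and leaves $(\ln N)^{n-1}$ essentially different caps. The difficulty is that a single cap may be responsible for a huge number of faces. In that case its lattice points lie on a few parallel hyperplanes, and we prove that this again costs almost one power of a logarithm. The saving makes the sum over all exceptional caps converge.

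We recall the construction of \cite{BHL}, in a form which shows that the exponent in Theorem \ref{th:faces} is optimal for each $\ell\le n-1$. Embed the ring of integers $\mathcal O$ of a totally real field of degree $n$ in $\R^n$, and put $Y=(1+2\mathcal O)\cap\R^n_+$. The totally positive units $\eta\equiv1\pmod 2$ act on $Y$ by coordinatewise multiplication. By Dirichlet's theorem their logarithms form a lattice in $\{\sum s_i=0\}$. Hence the closed convex set
$$
\{u\in\R^n_+\colon \langle u,y\rangle\ge1\text{ for all }y\in Y\}
$$
lies in $\{\prod u_i\ge c\}$ for some $c>0$, and so it is locally polyhedral. It contains $(1,\dots,1)$ and no line, and therefore has a vertex. This vertex gives a compact facet of $[Y]$. Let $F$ be an $\ell$-face of that facet. The simplex $P=\{x\in\R^n_+\colon\sum x_i\le T\}$ contains $O(T^n)$ points of $Y$ and at least $c(\ln T)^{n-1}$ of the distinct faces $\eta F$. These are faces of the integer hull of $P$ with respect to the affine lattice $1+2\mathcal O$.

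\bigskip
Section \ref{sec:tools} collects facts from the geometry of numbers and states two counting lemmas. In Section \ref{sec:proof} the theorems and the corollary are deduced from them. The counting lemmas are proved in Appendix \ref{app:norms}, \ref{app:chains} and \ref{app:rec}.

We write $\log$ for the binary logarithm. The constants $c_n,c_{n,m},\dots$ depend only on their subscripts and may change from line to line. From now on, constants in $O(\cdot)$ depend only on $n$ unless stated otherwise.

\section{Tools}\label{sec:tools}

The convex hull of $Y$ is $[Y]$. A subspace is \emph{rational} if it is spanned by lattice vectors. A linear form is \emph{integral} if it takes integer values on $\Z^n$, and \emph{generic} if it vanishes at no non-zero lattice vector. For a compact convex set $B=-B$ and a lattice, the successive minimum $\lambda_i(B)$ is the least $\lambda$ such that $\lambda B$ contains $i$ linearly independent lattice vectors, or $\infty$ if there is none.

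\begin{theorem}[Minkowski, Mahler; see {\cite[Chapters V and VIII]{Ca}}]\label{th:mink}
Let $B=-B$ be a convex body in $\R^n$, with successive minima $\lambda_i$ with respect to a lattice $\Gamma$. Then
$$
\frac{2^n}{n!}\det\Gamma\le V_n(B)\,\lambda_1\cdots\lambda_n\le 2^n\det\Gamma ,
$$
where $V_n$ denotes volume, and $\Gamma$ has a basis $b_1,\dots,b_n$ with $b_i\in n\lambda_iB$.
\end{theorem}

The determinant of $n$ vectors from $B$ is $O(V_n(B))$. Thus Cramer's rule gives for this basis
\begin{equation}\label{eq:coord}
\sum t_ib_i\in B\quad\Longrightarrow\quad |t_i|\le c_n/\lambda_i\quad\text{for all }i.
\end{equation}
We need the following form of Khinchine's flatness theorem. Put $\kappa=(2n+2)^{-2}$.

\begin{lemma}\label{le:flat}
Let $K$ be a convex body in $\R^p$, $1\le p\le n$, and $\lambda_i=\lambda_i(K-K)$.

\noindent(i) If $\lambda_p>\kappa$, then some non-zero integral form varies by $O(1)$ on $K$.

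\noindent(ii) If $\lambda_p\le\kappa$, then the interior of $K$ contains at least $\kappa/\lambda_1$ lattice points, and these affinely span $\R^p$.
\end{lemma}

\begin{proof}
For (i) take the last coordinate in \eqref{eq:coord}. For (ii), recall that $K$ contains $z+\frac1{p+1}(K-K)$, where $z$ is the centroid. Rounding coordinates with respect to independent vectors which realize the minima gives a lattice point $z'\in z+p\kappa(K-K)$. Then $z'+\kappa(K-K)$ lies in the interior of $K$ and contains the required points.
\end{proof}

Let $\rho\ge1$ and let $W$ be a rational subspace. We call a finite set $Y\subset\Z^n$ \emph{$\rho$-small modulo $W$} if
$$
\Z^n\cap\big(2^{-\rho}[Y-Y]+W\big)\subset W,
$$
and \emph{$\rho$-small} if this holds with $W=\{0\}$. Part (iii) of the next lemma is a standard rounding argument, made algorithmic by Frank and Tardos \cite{FT}.

\begin{lemma}\label{le:small}
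(i) A $\rho$-small set can be moved into $[-c_n2^\rho,c_n2^\rho]^n$ by an affine automorphism of $\Z^n$.

\noindent(ii) Let $Y$ be $\rho$-small modulo $W$, and let $L$ be a real affine function which is constant along $W$. Then $Y$ splits into at most $n+1$ classes such that $|L(y)|\le2^{O(\rho)}|L(y')|$ for all $y,y'$ in the same class.

\noindent(iii) On the lattice points of $[-2^\rho,2^\rho]^n$, every linear inequality is equivalent to one with integer coefficients of absolute value $2^{O(\rho)}$.
\end{lemma}

\begin{proof}
(i) Apply \eqref{eq:coord} to a small neighbourhood of $[Y-Y]$.

(ii) Pass to the quotient by $W$, use (i), and append a coordinate $1$. Then $L$ is linear, and the points are integer vectors of length $O(2^\rho)$. List them by increasing $|L|$, and mark each vector which is not in the span of its predecessors. At most $n+1$ vectors are marked. Assign $y$ to the last marked vector $y^*$ not after $y$. By Cramer's rule, $y$ is a combination of $y^*$ and earlier marked vectors with coefficients of absolute value $2^{O(\rho)}$. Hence $|L(y^*)|\le|L(y)|\le2^{O(\rho)}|L(y^*)|$.

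(iii) Require of an unknown affine function that it be $\le0$ at the lattice points of the cube which satisfy the inequality, and $\ge1$ at the others. This system is feasible. Take a basic solution and clear denominators.
\end{proof}

A \emph{piece} is the set of lattice points of a simplex of any dimension in $\R^n$. Every $\rho$-small subset of a piece $X$ is covered by $O(1)$ pieces which are $O(\rho)$-small and contained in $X$. To see this, intersect the simplex with the parallelepiped given by (i) and triangulate.

Next we describe a cap by edge lengths. An edge $e$ is also regarded as a vector.

\begin{lemma}\label{le:cap}
Let $Q$ be a polytope with at most $M$ edges, let $u$ be a linear form which is constant on no edge, and let $v$ be the vertex minimizing $u$. For $\tau\ge0$ put $C=\{x\in Q\colon u(x)\le u(v)+\tau\}$ and
\begin{equation}\label{eq:Z}
T_e=\max_e u-u(v),\qquad t_e=\min(1,\tau/T_e),\qquad Z=\sum_e t_e[-e,e].
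\end{equation}
Then $C\subset v+Z$ and $Z\subset M(C-C)$.
\end{lemma}

\begin{proof}
Join $v$ to each vertex $w$ by an edge path along which $u$ increases. Write $x\in C$ as a convex combination $\sum\mu_ww$ and expand each $w-v$ along its path. The coefficient of $e$ in $x-v$ is a sum of weights $\mu_w$ with $u(w)-u(v)\ge T_e$, and hence is at most $t_e$. Conversely, the homothety with centre $v$ and ratio $t_e$ maps the edge $e$ into $C$.
\end{proof}

Faces will be counted by means of bases. For a finite set $X\subset\Z^n$ and a generic form $u$ put
$$
G(X,u)=\big\{x\in X\colon x\notin\aff\{y\in X\colon u(y)<u(x)\}\big\}.
$$
Listed by increasing $u$, this is the affine basis of $X$ chosen by the greedy algorithm. We call it a \emph{greedy basis}. It is immediate that
\begin{equation}\label{eq:hered}
G(X,u)\cap Y\subset G(Y,u)\qquad\text{for }Y\subset X.
\end{equation}

\bigskip
The proofs rest on two counting lemmas. The first one counts caps, and it is here that the logarithmic volume appears.

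\begin{lemma}\label{le:norms}
Let $\Gamma$ be a lattice in $\R^n$, $n\ge1$, let $e_1,\dots,e_M$ be linear forms, and let $1\le r_1\le\dots\le r_n\le R$. Let $\cN$ be a family of norms of the form $\|y\|=\sum t_i|e_i(y)|$, $t_i\ge0$. Assume that any two of them differ by a factor of at most $2^R$, and that the successive minima of their unit balls satisfy $r_l/2\le\log\lambda_l\le r_l$. Then $\cN$ splits into at most
$$
c_{n,M}\,\frac{R^{n-1}}{r_2\cdots r_n}
$$
classes, for each of which there are linearly independent $y_1,\dots,y_n\in\Gamma$ with $\log\|y_l\|\le c_{n,M}\,r_l$ for all $l$ and all norms in the class.
\end{lemma}

The second one counts greedy points in a box. It loses a factor $R^\e$, but the longest side of the box does not enter the product.

\begin{lemma}\label{le:box}
Let $y_1,\dots,y_n$ be linearly independent integral forms and let $1\le r_1\le\dots\le r_n\le\infty$. Let $X_0,\dots,X_n$ be $R$-small pieces with
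\begin{equation}\label{eq:width}
|y_l(x)-y_l(x')|\le2^{r_l}\qquad\text{for all $l$, $j$ and all }x,x'\in X_j.
\end{equation}
Let $U$ be a $d$-dimensional space of linear forms, $d\ge1$, and $0<\e\le1$. Then the number of tuples in $\bigcup_u G(X_0,u)\times\dots\times G(X_n,u)$, where $u$ runs through the generic forms in $U$, is at most
$$
c_{n,\e}\,R^\e\prod_{l=n-d+1}^{n-1}\min(R,r_l).
$$
\end{lemma}

\section{Proof of Theorem \ref{th:faces} and Theorem \ref{th:proj}}\label{sec:proof}

Put $X=P\cap\Z^n$ and $R=\log N$. In Sections \ref{ssec:flags}, \ref{ssec:main} and \ref{ssec:proj} the implied constants may also depend on $m$.

\subsection{The number of flags}\label{ssec:flags}

Let $F_0\subset\dots\subset F_q=P_I$ be a flag, and let $u_i$ be a linear form whose set of minimizers on $P_I$ is $F_i$. For small $\delta>0$ choose a generic $u$ sufficiently close to
$$
u_{q-1}+\delta u_{q-2}+\dots+\delta^{q-1}u_0 .
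$$
For every $i$, the form $u$ is smaller on $X\cap F_i$ than on $X\setminus F_i$. Hence the first $i+1$ points of $G(X,u)$ span $\aff F_i$, and the greedy basis determines the flag. The second assertion of Theorem \ref{th:faces} thus follows from
\begin{equation}\label{eq:goal}
\#\{G(X,u)\colon u\text{ generic}\}=O(R^{n-1}).
\end{equation}

\begin{lemma}\label{le:pieces}
The set $X$ is a union of $O(1)$ pieces which are $O(R)$-small. Moreover, either some non-zero integral form varies by $O(1)$ on $X$, or $X$ is $n$-dimensional and $O(R)$-small.
\end{lemma}

\begin{proof}
Apply Lemma \ref{le:flat} to $[X]$ inside its affine hull. In case (ii) we get $\lambda_1\ge\kappa/N$. So $X$ is $O(R)$-small, and it suffices to triangulate $P$. In case (i), $X$ is covered by $O(1)$ hyperplane sections of $P$ whose sets of lattice points have smaller dimension than $X$, and we use induction on this dimension. The same dichotomy gives the second assertion if $X$ is $n$-dimensional. Otherwise some non-zero integral form is constant on $X$.
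\end{proof}

Suppose that a non-zero integral form $y_1$ varies by $O(1)$ on $X$. Write a greedy basis as an $(n+1)$-tuple, repeating points if necessary, and choose for each point a piece containing it. There are $O(1)$ such choices. By \eqref{eq:hered} we may apply Lemma \ref{le:box} with $d=n$, $\e=\frac12$, $r_1=O(1)$ and $r_2=\dots=r_n=\infty$. This gives $O(R^{n-3/2})$ greedy bases, and \eqref{eq:goal} holds.

\subsection{The main term}\label{ssec:main}

It remains to prove \eqref{eq:goal} when $X$ is $n$-dimensional and $O(R)$-small. By Lemma \ref{le:small}(i), after changing coordinates and adding $2n$ inequalities, $P$ lies in a cube of side $2^{O(R)}$. We may restrict ourselves to generic forms $u$ which are constant on no edge of $P$.

Let $x$ be the last point of $G(X,u)$. Apply Lemma \ref{le:cap} to $P$ with $\tau=u(x)-u(v)$. Then
$$
G(X,u)\subset C\subset v+Z .
$$
On the space of linear forms consider the norm
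$$
\|y\|_u=4\max_Z y=4\sum_e t_e|y(e)| ,
$$
and let $\lambda_1\le\dots\le\lambda_n$ be the successive minima of its unit ball with respect to the integral forms.

A non-zero integral form takes two different values on $G(X,u)$, so $\lambda_1\ge2$. Since $x\in G(X,u)$, the lattice points in the interior of $C$ do not affinely span $\R^n$. Lemma \ref{le:flat} and the inclusion $Z\subset O(1)(C-C)$ therefore give $\lambda_1=O(1)$. Finally, $Z$ has diameter $2^{O(R)}$, and $2Z$ contains $n$ linearly independent lattice vectors. By Cramer's rule, $\|\cdot\|_u$ differs from the Euclidean norm by a factor $2^{O(R)}$.

Let $r_l$ be the least power of two with $r_l\ge\log\lambda_l$. Then
$$
1\le r_1\le\dots\le r_n,\qquad r_1=O(1),\qquad r_n=O(R).
$$
Fix $v$ and $r=(r_1,\dots,r_n)$. By Lemma \ref{le:norms}, the corresponding norms fall into $O(R^{n-1}/(r_2\cdots r_n))$ classes. For each class there are linearly independent integral forms $y_l$ such that all its greedy bases lie in the polytope
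$$
P\cap\{z\colon |y_l(z-v)|\le2^{c\,r_l},\ l=1,\dots,n\},\qquad c=O(1).
$$
The set of lattice points of this polytope is $O(r_n)$-small, because a lattice vector with $|y_l|<1$ for all $l$ vanishes. Triangulating, we cover it by $O(1)$ pieces which satisfy \eqref{eq:width} with $cr_l+1$ in place of $r_l$. By \eqref{eq:hered} and Lemma \ref{le:box} with $d=n$ and $\e=\frac12$, the class contributes
$$
O\big(r_n^{1/2}\,r_1\cdots r_{n-1}\big)
$$
greedy bases. Since $r_1=O(1)$, the total for given $v$ and $r$ is $O(R^{n-1}r_n^{-1/2})$.

There are $O(1)$ vertices $v$, and at most $(h+1)^{n-1}$ vectors $r$ with $r_n=2^h$. So the number of greedy bases is at most
$$
O(R^{n-1})\sum_{h\ge0}(h+1)^{n-1}2^{-h/2}=O(R^{n-1}),
$$
which is \eqref{eq:goal}.

\subsection{The number of faces}

We now determine the dependence on $m$. Increasing the right-hand sides of the inequalities slightly, we may assume that $P$ is simple and $n$-dimensional without changing $X$. By the upper bound theorem \cite{McM} it has $O(m^{\lfloor n/2\rfloor})$ vertices. So its barycentric subdivision has $O(m^{\lfloor n/2\rfloor})$ simplices.

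Let $q=\dim P_I\ge2$, the other cases being trivial. Fix a generic form $w$, and denote by $x(F)$ the point of a face $F$ at which $w$ is minimal. The simplices $[x(F_1),\dots,x(F_k)]$, where $F_1\subset\dots\subset F_k$ runs through the chains of non-empty proper faces, form the pulling triangulation of the boundary of $P_I$, see \cite{St}. This is a simplicial $(q-1)$-sphere with at least $f_\ell(P_I)$ simplices of dimension $\ell<q$. By the Dehn--Sommerville equations \cite[Section 9.2]{Gr}, its total number of simplices is at most $c_n$ times the number of those with $k\le\lfloor n/2\rfloor$ vertices.

Given such a simplex, choose $k$ simplices of the subdivision of $P$ which contain its vertices, and let $P'\subset P$ be their convex hull. There are $O(m^{\lfloor n/2\rfloor^2})$ possibilities for $P'$, and each is given by $O(1)$ inequalities. The sets $F_i\cap P'_I$ form a chain of faces of $P'_I$, and $x(F_i\cap P'_I)=x(F_i)$. Hence this chain determines the simplex. By the bound for flags, $P'_I$ has $O(R^{n-1})$ chains of faces. This completes the proof of Theorem \ref{th:faces}.

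\subsection{Projections}\label{ssec:proj}

Decreasing $d$ if necessary, we assume that $\pi(P_I)$ is $d$-dimensional. Face numbers of $d$-polytopes are lower semicontinuous in the Hausdorff metric \cite[Section 5.3]{Gr}. So we may perturb $\pi$ and assume that the space $U$ spanned by its coordinates contains a generic form. Then the generic forms are dense in $U$.

The preimage in $P_I$ of a face of $\pi(P_I)$ is the set $F$ of minimizers of some form in $U$. For a nearby generic $u\in U$, an initial segment of $G(X,u)$ spans $\aff F$. It therefore suffices to count the greedy bases with $u\in U$. By Lemma \ref{le:pieces}, \eqref{eq:hered} and Lemma \ref{le:box} with all $r_l=\infty$, their number is at most $c_{n,m,\e}R^{d-1+\e}$. This is Theorem \ref{th:proj}.

\subsection{Unbounded polyhedra}

To prove Corollary \ref{co:polyhedra} we use the proximity argument of Cook, Gerards, Schrijver and Tardos \cite{CGST}. If $P_I$ is not empty, it is a polyhedron with the same recession cone as $P$ \cite[Section 16.2]{Sch}. Fix one point in each minimal face of $P$. Let $F$ be a face of $P_I$, the set of minimizers of a form $u$. One of the fixed points, say $v$, minimizes $u$ on $P$. We claim that $\aff F$ is spanned by the lattice points of $F$ in the cube $B_v=v+[-2n\Delta,2n\Delta]^n$.

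Let $x\in F\cap\Z^n$. Consider the cone of all $z$ with $a(z)\le0$ for the rows $a$ of $A$ with $a(x-v)\le0$, and $a(z)\ge0$ for the other rows. By Cramer's rule it is generated by integer vectors of maximum norm at most $\Delta$. Hence $x=v+\sum\mu_iz_i$ with at most $n$ such vectors $z_i$ and $\mu_i>0$. All points $v+\sum\mu_i'z_i$ with $0\le\mu_i'\le\mu_i$ lie in $P$, and in particular $u(z_i)\ge0$. If $\mu_i\ge2$ for some $i$, then $x-z_i$ and $x-2z_i$ are lattice points of $F$ whose affine hull contains $x$. Induction on $\sum\lfloor\mu_i\rfloor$ proves the claim.

Thus $F$ is determined by a face of $(P\cap B_v)_I$ of the same dimension. There are $O(m^{\lfloor n/2\rfloor})$ points $v$, and Theorem \ref{th:faces} gives the second assertion. Under the assumption of the first assertion, Cramer's rule allows us to choose $\Delta$ and all $v$ of size $2^{O(\varphi)}$. Then a single cube of side $2^{O(\varphi)}$ serves for all faces.

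\vskip0.5cm
\appendix
\centerline{\Large\bf Appendix: The Counting Lemmas}

\section{Proof of Lemma \ref{le:norms}}\label{app:norms}

In this section constants may depend on $M$. We use induction on $n$. Let $j<n$ be the largest positive index with
$$
r_{j+1}\ge8(1+\log M)\,r_j ,
$$
and put $j=0$ if there is none. In either case $r_n=O(r_{j+1})$.

For each norm choose a set $I$ of $n$ indices maximizing $|\det(t_ie_i)_{i\in I}|$. By Cramer's rule
\begin{equation}\label{eq:subnorm}
\sum_{i\in I}t_i|e_i(y)|\le\|y\|\le M\sum_{i\in I}t_i|e_i(y)| .
\end{equation}
Fix $I$ and put $s_i=\log t_i$, $i\in I$. Evaluating \eqref{eq:subnorm} on the basis dual to $(e_i)_{i\in I}$ shows that each $s_i$ ranges over an interval of length $O(R)$. Up to bounded factors, the volume of the unit ball is proportional to $\prod_{i\in I}t_i^{-1}$. Hence Theorem \ref{th:mink} gives
$$
\sum_{i\in I}s_i=\gamma+O(r_n),
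$$
where $\gamma$ does not depend on the norm. The vectors $(s_i)$ are therefore covered by $O((R/r_n)^{n-1})$ cubes of side $r_{j+1}/8$. Two norms belonging to one cube differ by a factor of at most $M2^{r_{j+1}/8}$.

Fix a cube, one norm $\|\cdot\|_0$ in it, and independent lattice vectors $y_1^0,\dots,y_n^0$ realizing its minima. For $l>j$ the choice $y_l=y_l^0$ is admissible for all norms in the cube. If $j=0$, which includes the case $n=1$, we are done.

If $j\ge1$, take any norm in the cube and independent vectors realizing its first $j$ minima. They satisfy
$$
\log\|y\|_0\le r_j+\log M+r_{j+1}/8\le r_{j+1}/4<\log\|y^0_{j+1}\|_0 ,
$$
and hence span the fixed subspace $E=\lin\{y_1^0,\dots,y_j^0\}$. So the restrictions of the norms to $E$, with the lattice $\Gamma\cap E$, satisfy the assumptions of the lemma with $r_1,\dots,r_j$ and with $O(r_n)$ in place of $R$. The induction hypothesis splits them into $O(r_n^{j-1}/(r_2\cdots r_j))$ classes and provides $y_1,\dots,y_j$. Altogether the number of classes is
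$$
O\left(\frac{R^{n-1}}{r_2\cdots r_j\,r_n^{n-j}}\right)=O\left(\frac{R^{n-1}}{r_2\cdots r_n}\right).
$$
This proves the lemma.

\section{Chains of subspaces}\label{app:chains}

We show that rough information on $u$ confines the points of $G(X,u)$ to a few much smaller sets. We descend through thin slices as in Lenstra's algorithm \cite{Le}, and treat parallel slices simultaneously as in the work of Kannan \cite{Ka}.

Fix an $R$-small piece $X$ satisfying \eqref{eq:width}. By Lemma \ref{le:small}(i) and (iii), in suitable lattice coordinates $X=Q\cap\Z^n$. Here $Q$ is a polytope in a cube of side $2^{O(R)}$ about the origin, given by $O(1)$ inequalities $a_i(x)\le b_i$ with integer coefficients of absolute value $2^{O(R)}$. For $1\le\rho\le R$ put
$$
V(\rho)=\{z\colon y_l(z)=0\text{ whenever }r_l\le\rho\},\qquad W(\rho)=V(\rho)\cap\lin(X-X).
$$
Since the $y_l$ are integral, \eqref{eq:width} implies that
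\begin{equation}\label{eq:start}
X\text{ is $(\rho+1)$-small modulo }W(\rho).
\end{equation}
Choose a basis of $\lin(X-X)$ from $X-X$. In this basis the equations of $W(\rho)$ have integer coefficients of absolute value at most $2^R$. So $W(\rho)$ is spanned by lattice vectors of length $2^{O(R)}$. All subspaces $W$ below have this property, with one constant in the exponent.

Let $W\ne\{0\}$ be such a subspace. Choose a primitive lattice vector on each line of the form $W\cap\bigcap_{i\in J}\ker a_i$, and denote the resulting set by $\cC(W)$. It is not empty, and it consists of $O(1)$ vectors of length $2^{O(R)}$.

For $x\in X$ consider the slice $Q\cap(x+W)$. Each of its vertices has the form $v_J(x)$. Here $J$ is a set of $\dim W$ indices such that the $a_i$, $i\in J$, are independent on $W$, and $v_J$ is the affine projection along $W$ onto $\{a_i=b_i,\ i\in J\}$. Each edge has the form
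\begin{equation}\label{eq:edge}
e=v_J(x)-v_{J'}(x)=L_e\,c_e,\qquad c_e\in\cC(W).
\end{equation}
The vertices have denominators $2^{O(R)}$, and so $2^{-O(R)}\le|L_e|\le2^{O(R)}$.

By a \emph{pair} we mean $(x,u)$ with $u$ generic and $x\in G(X,u)$. Given a pair and $W$, multiply $u$ by a positive number so that
\begin{equation}\label{eq:normal}
\max_{c\in\cC(W)}|u(c)|=1 .
\end{equation}
Let $v$ be the lowest vertex of the slice, and define $Z(x,u,W)$ by applying \eqref{eq:Z} to the slice with
$$
\tau=\max\big(u(x)-u(v),\,2^{-\alpha R}\big).
$$
The constant $\alpha=\alpha(n)$ is chosen in the next proof. By Lemma \ref{le:cap},
\begin{equation}\label{eq:xinZ}
x-v\in Z(x,u,W)=\sum_e t_e|L_e|\,[-c_e,c_e].
\end{equation}
All coefficients $t_e|L_e|$ lie between $2^{-O(R)}$ and $2^{O(R)}$, and $Z(x,u,W)\subset O(1)(Q-Q)$.

\begin{lemma}\label{le:thin}
There is $\rho_0=\rho_0(n)\ge\log(2n)$ such that the lattice vectors in $2^{-\rho_0}Z(x,u,W)$ do not span $W$.
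\end{lemma}

\begin{proof}
Suppose they do. If $\tau=u(x)-u(v)$ and $\rho_0$ is large, then Lemma \ref{le:cap} and Lemma \ref{le:flat}(ii) show that $x+W$ is affinely spanned by lattice points in the relative interior of the cap. These are points $y\in X$ with $u(y)<u(x)$, contradicting $x\in G(X,u)$.

If $\tau=2^{-\alpha R}$, then $W$ has a basis of lattice vectors of length $2^{O(R)}$ on which $|u|=O(\tau)$. Cramer's rule gives $|u(c)|\le2^{O(R)-\alpha R}$ for all $c\in\cC(W)$, with a constant independent of $\alpha$. For large $\alpha$ this contradicts \eqref{eq:normal}.
\end{proof}

Let $\rho_0\le\rho$ and $2\rho\le\sigma\le R$. The \emph{$\rho$-chain} of a pair is defined by
$$
W_0=W(\rho),\qquad W_{j+1}=\lin\big(\Z^n\cap2^{-\rho}Z(x,u,W_j)\big).
$$
By Lemma \ref{le:thin} it reaches $\{0\}$ after at most $n$ steps, and there it ends. We call the pair \emph{$(\rho,\sigma)$-stable} if every $W_{j+1}$ is already spanned by the lattice vectors in $2^{-\sigma}Z(x,u,W_j)$.

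\begin{lemma}\label{le:stable}
(i) For every pair there is a set of $O(1)$ real numbers such that the pair is $(\rho,\sigma)$-stable whenever the interval $[\rho,\sigma)$ contains none of them.

\noindent(ii) The $(\rho,\sigma)$-stable pairs have at most $(2R/\sigma)^{O(1)}$ different $\rho$-chains.
\end{lemma}

\begin{proof}
(i) Fix the pair and let $\rho$ vary. The space $W(\rho)$ takes at most $n+1$ values. The set $Z(x,u,W)$ does not depend on $\rho$, so the possible successors of a given $W$ are nested. Hence a chain is determined by its first member and the dimensions of the others, and only $O(1)$ subspaces $W$ occur. Take the numbers $-\log\lambda_i(Z(x,u,W))$ for these $W$ and all finite minima.

(ii) Given $W_j$, round the coefficients of $Z=Z(x,u,W_j)$ in \eqref{eq:xinZ} down to integer powers of $2^{\sigma/2}$. There are $(2R/\sigma)^{O(1)}$ possibilities for the resulting zonotope $\tilde Z$, and
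$$
2^{-\sigma}Z\subset2^{-\rho}\tilde Z\subset2^{-\rho}Z .
$$
For a stable pair this implies $W_{j+1}=\lin(\Z^n\cap2^{-\rho}\tilde Z)$.
\end{proof}

The bound in (ii) does not depend on $\rho$. The finer scale $\rho$ enters only through the number of vectors in the following lemma.

\begin{lemma}\label{le:cut}
Fix $\rho$, $\sigma$ and a chain $(W_j)$. There are $O(R/\rho)$ vectors in $V(\rho)$ with the following property. Prescribe the sign ($+$, $-$ or $0$) of $u$ on each of them, and let $Y$ be the set of all $x$ occurring in a $(\rho,\sigma)$-stable pair $(x,u)$ with these signs and this $\rho$-chain. Then $Y$ is a union of $O(1)$ sets which are $O(\rho)$-small.
\end{lemma}

\begin{proof}
With a large constant $\beta=\beta(n)$, take for all $W_j\ne\{0\}$ the vectors
$$
c\pm2^{-h\rho}c',\qquad c,c'\in\cC(W_j),\quad h=0,1,\dots,\lceil\beta R/\rho\rceil .
$$
The signs decide which of the inequalities $|u(c)|\le2^{-h\rho}|u(c')|$ hold. Hence, in the normalization \eqref{eq:normal}, each number $|u(c)|$ is either known up to a factor $2^\rho$ or known to be at most $2^{-\beta R}$.

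For each $x\in Y$ fix one admissible form $u$. We show by induction on $j$ that $Y$ splits into $O(1)$ classes which are $O(\rho)$-small modulo $W_j$. For $j=0$ this is \eqref{eq:start}. For the induction step take one class, and write $W=W_j$ and $W'=W_{j+1}$.

First split the class according to the labelled graph of the slice $Q\cap(x+W)$. A vertex is labelled with a set $J$ which defines it, and an edge with $c_e$ and with its orientation by $u$. There are $O(1)$ labelled graphs. Once the graph is fixed, \eqref{eq:edge} shows that each $L_e$ is the value at $x$ of a fixed affine function which is constant along $W$. By Lemma \ref{le:small}(ii), after splitting again into $O(1)$ classes, each $|L_e|$ is constant up to a factor $2^{O(\rho)}$. Let $Y'$ be one of the resulting classes.

The height $T_e$ in \eqref{eq:Z} is the sum of the positive terms $|L_f|\,|u(c_f)|$ along an increasing edge path, which we choose to be the same for all $x\in Y'$. If $\beta$ is large, the terms with $|u(c_f)|\le2^{-\beta R}$ add up to at most $2^{-\alpha R}$. Therefore
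$$
\bar T_e=\max(T_e,2^{-\alpha R})
$$
is constant on $Y'$ up to a factor $2^{O(\rho)}$. Since $\tau\ge2^{-\alpha R}$, we have $t_e=\min(1,\tau/\bar T_e)$. Let $Z^*$ be the zonotope of a point of $Y'$ with the largest $\tau$. It follows that $Z(x,u,W)\subset2^{O(\rho)}Z^*$ for all $x\in Y'$. If $J$ labels the lowest vertex, then \eqref{eq:xinZ} gives
\begin{equation}\label{eq:common}
x-v_J(x)\in2^{O(\rho)}Z^*\qquad\text{for all }x\in Y'.
\end{equation}

Now let $z$ be a lattice vector in $2^{-\gamma\rho}[Y'-Y']+W'$, where $\gamma$ is a large constant. Since $Y'$ is $O(\rho)$-small modulo $W$, we have $z\in W$. The linear part of $x\mapsto x-v_J(x)$ is a projection onto $W$. Applying it and using \eqref{eq:common}, we obtain
$$
z\in2^{-\rho-1}Z^*+W'.
$$
By stability, $W'$ has a basis of lattice vectors in $2^{-\sigma}Z^*$. Subtracting a suitable integer combination of them from $z$ gives a lattice vector in
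$$
(2^{-\rho-1}+n2^{-\sigma})Z^*\subset2^{-\rho}Z^* .
$$
This vector lies in $W'$ by the definition of the chain, and hence so does $z$. Thus $Y'$ is $\gamma\rho$-small modulo $W'$.
\end{proof}

\section{Proof of Lemma \ref{le:box}}\label{app:rec}

Fix the forms $y_l$, the numbers $r_l$ and the space $U$. Denote by $S(R)$ the largest number of tuples for $R$-small pieces $X_0,\dots,X_n$ satisfying \eqref{eq:width}. By Lemma \ref{le:small}(i) we have $S(R)\le2^{O(R)}$. We derive a recursion of the kind familiar from geometric divide and conquer, see Clarkson \cite{Cl}.

Choose an integer $b=b(n)$ larger than $n+1$ times the bound in Lemma \ref{le:stable}(i). Let $k_0=1$, and let $k_1,\dots,k_b$ be constants with $k_i\ge2k_{i-1}$, to be fixed below. Assume $R\ge\rho_0k_b$ and put $\rho_i=R/k_i$.

Let $(x_0,\dots,x_n)$ be a tuple with $x_j\in G(X_j,u)$ for some generic $u\in U$. The intervals $[\rho_i,\rho_{i-1})$ are disjoint. So by Lemma \ref{le:stable}(i) there is an $i\in\{1,\dots,b\}$ such that all $n+1$ pairs $(x_j,u)$ are $(\rho_i,\rho_{i-1})$-stable, each in its own piece. Fix this index. By Lemma \ref{le:stable}(ii) there are $(2k_{i-1})^{O(1)}$ possibilities for the $n+1$ chains, and we fix these too.

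For the $n+1$ pieces together, Lemma \ref{le:cut} provides $O(k_i)$ vectors, all in the same subspace $V(\rho_i)$. As linear functions on $U$ they span a space of dimension at most $\min(d,\dim V(\rho_i))$. A central arrangement of $k$ hyperplanes in $\R^p$, $1\le p\le n$, has $O(k^{p-1})$ faces. Since $\dim V(\rho_i)=\#\{l\colon r_l>\rho_i\}$, the number of sign patterns of $u$ is $O(k_i^{\nu_i})$, where
$$
\nu_i=\#\{l\colon n-d+1\le l\le n-1,\ r_l>\rho_i\}.
$$
Once the pattern is fixed, Lemma \ref{le:cut} confines each $x_j$ to $O(1)$ sets which are $O(\rho_i)$-small. These are covered by $O(1)$ pieces which are contained in $X_j$ and $a\rho_i$-small, with a constant $a=a(n)\ge1$. The new pieces satisfy \eqref{eq:width}, and by \eqref{eq:hered} the tuple is counted for them. We arrive at
\begin{equation}\label{eq:rec}
S(R)\le\sum_{i=1}^b(2k_{i-1})^{c_n}\,k_i^{\nu_i}\,S(aR/k_i),
\end{equation}
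where $a$, $b$ and $c_n$ do not depend on the $k_i$.

Now choose $k_1,\dots,k_b$ successively so large that $k_1\ge2a$ and
$$
(2k_{i-1})^{c_n}\,a^n\,k_i^{-\e}\le1/b .
$$
They depend only on $n$ and $\e$. Put
$$
\Phi(R)=R^\e\prod_{l=n-d+1}^{n-1}\min(R,k_br_l).
$$
If $r_l>\rho_i$, then $k_br_l\ge R$, so the $l$-th factor is multiplied by $a/k_i$ when $R$ is replaced by $aR/k_i$. The other factors in the product do not increase. Hence
$$
\Phi(aR/k_i)\le(a/k_i)^{\nu_i+\e}\,\Phi(R),
$$
and consequently
$$
\sum_{i=1}^b(2k_{i-1})^{c_n}\,k_i^{\nu_i}\,\Phi(aR/k_i)\le\Phi(R).
$$
For $1\le R\le\rho_0k_b$ the trivial estimate gives $S(R)\le c_{n,\e}\Phi(R)$. For larger $R$ we have $1\le aR/k_i\le R/2$, so \eqref{eq:rec} and induction on $\lfloor\log R\rfloor$ extend this inequality to all $R\ge1$ with the same constant. This proves Lemma \ref{le:box}.

\end{document}
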